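# A short proof of Monclair's theorems on the space of Cauchy hypersurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monclair proved that the $L^2$ metric on the space of compact spacelike Cauchy hypersurfaces has positive geodesic distance and non-positive sectional curvature, given by an explicit formula. We give short proofs of both results. Positivity follows from the divergence theorem. The Levi-Civita connection is the transport of half-densities along normal trajectories, so its curvature is read off from one Lie bracket. As a by-product, we show that two Cauchy hypersurfaces need not be joined by a smooth geodesic.

## 1. Introduction

Let $(M,g)$ be a spacetime of signature $(-,+,\dots,+)$ with a compact Cauchy hypersurface, and write $g=\langle\cdot,\cdot\rangle$. Let $\mathfrak C$ be the Fréchet manifold of its smooth spacelike Cauchy hypersurfaces. For $S\in\mathfrak C$, let $n$ be the future unit normal and $\mu$ the induced volume density. A deformation of $S$ is described by its normal speed, so $T_S\mathfrak C=C^\infty(S)$. The $L^2$ metric is
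$$G_S(u,v)=\int_S uv\,\mu ,$$
and the geodesic distance $d$ is the infimum of the lengths of piecewise smooth paths.

**Theorem** (Monclair [Mo, Theorems 1.1 and 1.2]).

**(A)** *The geodesic distance is a distance on $\mathfrak C$. In particular, $d(S_0,S_1)>0$ whenever $S_0\neq S_1$.*

**(B)** *The metric $G$ has a Levi-Civita connection. For $u,v,w\in C^\infty(S)$, its curvature is*
$$R(u,v)w=Zw+\tfrac12(\operatorname{div}_S Z)\,w,\qquad Z=v\operatorname{grad}u-u\operatorname{grad}v,$$
*where gradients are taken on $S$. If $u,v$ are orthonormal, the plane they span has sectional curvature*
$$-\frac12\int_S|u\operatorname{grad}v-v\operatorname{grad}u|^2\,\mu\ \le\ 0 .$$

**Previous work.** For submanifolds of a Riemannian manifold, Michor and Mumford [MM] showed that the $L^2$ distance vanishes. They computed the curvature by expanding the metric in a chart, using Jacobi fields.

The only proof of the Lorentzian theorem that I know of is Monclair's. The later papers [LP, Ta] study a different, $L^\infty$-type distance. Monclair writes $G$ explicitly in a Bernal–Sánchez orthogonal splitting. For (A), he reparametrizes time by solving an ODE, to obtain a lower bound involving the lapse. For (B), he solves the Koszul formula for the Christoffel symbols and differentiates them term by term. This requires the variations of a gradient, a Hessian and a Laplacian.

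**What is new.** The theorem is proved here in the same generality, by different arguments.

* For (A), we show that a weighted volume of the past of $S$ is a Lipschitz function of $S$ (§3). No orthogonal splitting or lapse estimate is needed.
* For (B), we write the connection as $X+\frac12\operatorname{div}X$, where $X$ generates normal motion (§4). One identity then does the work: its normal part says that the torsion vanishes, and its tangential part gives the curvature. We never differentiate a Christoffel symbol or a mean curvature, and the curvature of $M$ never appears.

Section 5 checks two background facts. Section 6, which is not part of the proof, disproves the existence assertion of [Mo, Conjecture 1.3].

**Credit for the ingredients.** Volumes of pasts go back to Geroch [G], and swept volume is used to bound a stronger metric from below in [MM, §3.4]. The bracket in (4) below is the classical hypersurface deformation bracket of Dirac and Teitelboim [Te]. Adding half a divergence to make a connection unitary is standard for families of manifolds [BF]. Reading curvature from a bracket of transport fields is the pattern of Donaldson's treatment of the space of Kähler metrics [D].

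## 2. Setting

Fix $\Sigma\in\mathfrak C$ and any complete future-directed timelike vector field. Each orbit meets each $S\in\mathfrak C$ exactly once, transversally. The flow therefore identifies $M$ with $\Sigma\times\mathbb R$, the field becomes $\partial_t$, and every $S\in\mathfrak C$ becomes the graph $\{t=f(x)\}$ of a smooth function.

These functions form an open set $\mathcal U\subset C^\infty(\Sigma)$ (see §5). Graph charts define the usual manifold structure on spaces of submanifolds [KM, §44], so we identify $\mathfrak C$ with $\mathcal U$.

Along the graph $S$ of $f$, write
$$\partial_t=\lambda n+\xi,\qquad \lambda>0,\quad \xi\text{ tangent to }S. \tag{1}$$
A variation $a\in C^\infty(\Sigma)$ of $f$ has normal speed $\lambda a$. We need no formulas for $\lambda$ and $\xi$, only the fact that they depend smoothly on the 1-jet of $f$.

We denote by $D$ the Levi-Civita connection of $M$, and by $H=\operatorname{tr}_S(Y\mapsto D_Yn)$ the mean curvature of $S$.

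## 3. Proof of (A)

Symmetry and the triangle inequality are immediate, and $d$ is finite because $\mathfrak C$ is path connected (§5). We prove positivity.

Let $S_0\ne S_1$ be the graphs of $f_0$ and $f_1$. After exchanging them if necessary, the open set $\{f_0(x)<t<f_1(x)\}$ is non-empty. Choose a smooth function $\varphi\ge0$, not identically zero, with compact support in this set. For $S\in\mathfrak C$ with graph function $f$, put
$$V(S)=\int_{\{t<f(x)\}}\varphi\,\mathrm{vol}_g .$$
Then $V(S_1)-V(S_0)=\int_M\varphi\,\mathrm{vol}_g>0$. By (1), contracting $\mathrm{vol}_g$ with $\partial_t$ gives $\lambda\mu$ on $S$. Differentiating the upper limit $f$ therefore gives, for a deformation with normal speed $u$,
$$dV_S(u)=\int_S\varphi u\,\mu .$$

Let $T$ be the unit timelike field in the direction of $\partial_t$. The reverse Cauchy–Schwarz inequality gives $-\langle T,n\rangle\ge1$. By the divergence theorem for the compactly supported field $\varphi^2T$,
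$$\int_S\varphi^2\mu\ \le\ -\int_S\langle\varphi^2T,n\rangle\,\mu\ =\ \Big|\int_{\{t<f(x)\}}\operatorname{div}_g(\varphi^2T)\,\mathrm{vol}_g\Big|\ \le\ \int_M|\operatorname{div}_g(\varphi^2T)|\,\mathrm{vol}_g .$$
The right side is finite and independent of $S$. By Cauchy–Schwarz, there is thus a constant $C>0$ such that $|dV_S(u)|\le C\,G_S(u,u)^{1/2}$ on all of $\mathfrak C$. Integrating along any path from $S_0$ to $S_1$ yields
$$d(S_0,S_1)\ \ge\ \frac1C\int_M\varphi\,\mathrm{vol}_g\ >\ 0. \qquad\blacksquare$$

## 4. Proof of (B)

### Normal motion

Let $(S_p)_{p\in P}$ be a smooth family in $\mathfrak C$, with $P\subset\mathbb R^2$ open, and let $f_p$ be the graph functions. Define
$$F:P\times\Sigma\to M,\qquad F(p,x)=(x,f_p(x)).$$
We identify the slice $\{p\}\times\Sigma$ with $S_p$ through $F$, and call vectors tangent to the slices *vertical*.

A vector field of $\mathfrak C$ along the family is now simply a function on $P\times\Sigma$. The two velocities of the family are $u_i=\lambda\,\partial_if$, where $\partial_i=\partial/\partial p_i$. Any two tangent vectors at a point of $\mathfrak C$ are the velocities of some family, for instance one with $f_p$ affine in $p$.

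Let $\operatorname{div}$ be the divergence on $P\times\Sigma$ for the density $|dp_1\,dp_2|\,\mu$. On vertical fields it equals $\operatorname{div}_{S_p}$. By (1), the vector fields
$$X_i=\partial_i-(\partial_if)\,\xi\qquad\text{satisfy}\qquad dF(X_i)=u_i\,n .$$
We also write $D$ for the pullback connection along $F$. Since $D$ is torsion-free, all vector fields $X,Y$ on $P\times\Sigma$ satisfy
$$D_X\,dF(Y)-D_Y\,dF(X)=dF([X,Y]). \tag{2}$$

**Lemma.** *We have*
$$D_{X_i}n=\operatorname{grad}u_i,\qquad \operatorname{div}X_i=Hu_i, \tag{3}$$
$$X_1u_2=X_2u_1,\qquad [X_1,X_2]=u_2\operatorname{grad}u_1-u_1\operatorname{grad}u_2 . \tag{4}$$

*Proof.* The formulas (3) are the usual first variations of the normal and of the area. To derive them, note that the flow of $X_i$ covers a translation of $P$. Hence any vertical vector extends locally to a vertical field $Y$ commuting with $X_i$, and (2) gives
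$$D_{X_i}Y=D_Y(u_in)=(Yu_i)\,n+u_iD_Yn .$$
Differentiating $\langle n,Y\rangle=0$ gives $\langle D_{X_i}n,Y\rangle=Yu_i$. Since $D_{X_i}n\perp n$, this is the first formula. Also $X_i\langle Y,Y\rangle=2u_i\langle D_Yn,Y\rangle$. Half the trace of this variation of the induced metric is the logarithmic variation of $\mu$, which gives the second formula.

By (2) and (3),
$$dF([X_1,X_2])=D_{X_1}(u_2n)-D_{X_2}(u_1n)=(X_1u_2-X_2u_1)\,n+u_2\operatorname{grad}u_1-u_1\operatorname{grad}u_2 .$$
The field $[X_1,X_2]$ is vertical, because it projects to $[\partial_1,\partial_2]=0$ on $P$. The normal and tangential parts of this identity are therefore (4). $\square$

### The connection

For a vector field $X$ and a function $w$ on $P\times\Sigma$, put
$$L_Xw=Xw+\tfrac12(\operatorname{div}X)\,w .$$
This is the Lie derivative of $w$ regarded as a half-density. The Leibniz rule and the identity $\operatorname{div}[X,Y]=X\operatorname{div}Y-Y\operatorname{div}X$ give
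$$(L_Xw)\,z+w\,L_Xz=\operatorname{div}(wzX),\qquad [L_X,L_Y]=L_{[X,Y]} . \tag{5}$$
Define
$$\boxed{\ \nabla_iw=L_{X_i}w=X_iw+\tfrac12Hu_i\,w .\ } \tag{6}$$

*This is a smooth connection on $\mathfrak C$.* To read (6) in the chart $\mathcal U$, put $a=\partial_if$ and $w=\lambda b$. Then
$$\lambda^{-1}\nabla_i(\lambda b)=\partial_ib+\Gamma_f(a,b),\qquad \Gamma_f(a,b)=\lambda^{-1}\big(b\,\partial_i\lambda-a\,\xi(\lambda b)\big)+\tfrac12H\lambda ab .$$
By the chain rule, $\partial_i\lambda$ is linear in $(a,da)$. So $\Gamma_f$ is a bilinear differential operator, independent of the family, whose coefficients are smooth functions of the 2-jet of $f$. It is therefore a smooth Christoffel symbol. We will not use its expression again.

*It is torsion-free.* By (4) and (6),
$$\nabla_1u_2-\nabla_2u_1=X_1u_2-X_2u_1=0 .$$

*It preserves $G$.* The field $X_i-\partial_i$ is vertical, and the divergence of a vertical field integrates to zero on each slice. Hence, by (5),
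$$\partial_i\int_{S_p}wz\,\mu=\int_{S_p}\operatorname{div}(wz\,\partial_i)\,\mu=\int_{S_p}\operatorname{div}(wzX_i)\,\mu=G(\nabla_iw,z)+G(w,\nabla_iz).$$

Thus $\nabla$ is the Levi-Civita connection of $G$. As usual, it is unique by the Koszul formula.

### The curvature

Choose a family with velocities $u_1=u$ and $u_2=v$ at $S$. By (4), $[X_1,X_2]$ equals $Z=v\operatorname{grad}u-u\operatorname{grad}v$ on $S$. By (5),
$$R(u,v)w=[\nabla_1,\nabla_2]\,w=L_{[X_1,X_2]}w=Zw+\tfrac12(\operatorname{div}_SZ)\,w .$$
One integration by parts now gives
$$G(R(u,v)v,u)=\int_S\Big(u\,Zv-\tfrac12Z(uv)\Big)\mu=\frac12\int_S(u\,Zv-v\,Zu)\,\mu=-\frac12\int_S|Z|^2\mu .\qquad\blacksquare$$

**Remark.** The sign comes only from $\langle n,n\rangle=-1$. For two-sided closed hypersurfaces of a Riemannian manifold, the same computation in a tubular neighbourhood gives $D_{X_i}n=-\operatorname{grad}u_i$ and sectional curvature $+\frac12\int|Z|^2\mu$. This is the codimension-one case of [MM].

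## 5. Two background facts

The first fact is presupposed when $\mathfrak C$ is called a manifold. The second is needed only for $d<\infty$, a point not discussed in [Mo].

**$\mathcal U$ is open.** Let $f_0\in\mathcal U$. Replacing $t$ by $t-f_0(x)$, we may assume $f_0=0$. For small $\varepsilon$, the gradient of $t$ is timelike on the compact slab $\{|t|\le\varepsilon\}$. There, $dt$ is bounded below on future causal vectors by a positive multiple of an auxiliary Riemannian norm. Every inextendible causal curve meets $\{t=0\}$ and has no endpoints, so it crosses the whole slab. It therefore meets the graph of every $C^1$-small $f$. This graph is spacelike, so each future-directed crossing goes from $t<f$ to $t>f$, and there is only one. Hence $f\in\mathcal U$.

**$\mathfrak C$ is path connected.** Here, and only here, we use [BS, Theorem 1.2]: every spacelike Cauchy hypersurface is the zero set of a smooth function on $M$ with everywhere past-directed timelike gradient.

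Take such functions $\tau_0,\tau_1$ for $S_0,S_1$. For $s\in[0,1]$, the function $\tau_s=(1-s)\tau_0+s\tau_1$ also has past-directed timelike gradient. Along any inextendible future-directed causal curve it increases strictly. It is negative before the curve meets $S_0\cup S_1$, and positive after the curve has met both. So $\tau_s^{-1}(0)\in\mathfrak C$. Since $\partial_t\tau_s>0$, the implicit function theorem shows that this path is smooth.

## 6. A by-product: geodesics need not exist

Monclair conjectured that any two points of $\mathfrak C$ are joined by a unique geodesic [Mo, Conjecture 1.3]. By (6), a path with velocity $u$ and normal motion field $X$ is a geodesic exactly when
$$Xu=-\tfrac12Hu^2. \tag{7}$$

**Proposition.** *Let $M=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$ with $g=dx^2-dt^2$. Put $a=\tanh(\pi/\sqrt2)$, and choose $b>0$ with $a^2+b^2<1$. No smooth geodesic of $\mathfrak C$ joins*
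$$S_0=\{t=0\}\qquad\text{to}\qquad S_1=\{t=a\sin x+b(1-\cos x)\}.$$

*Proof.* Both graphs have slope less than $1$ in absolute value, so they belong to $\mathfrak C$. Both contain $o=(0,0)$. Suppose that $(S_s)_{s\in[0,1]}$ is a geodesic joining them.

Write $n=(\sinh\alpha,\cosh\alpha)$ in the coordinates $(x,t)$, and let a prime denote the arclength derivative on $S_s$. Then $S_s$ has slope $\tanh\alpha$, and $H=\alpha'$. By (3), we have $X\alpha=u'$, and $X(h')=(Xh)'-Huh'$ for every function $h$. With (7), this gives
$$XH=u''-H^2u,\qquad X(u')=-\tfrac12H'u^2-2Huu',\qquad X(u'')=-2H(u')^2+uQ \tag{8}$$
for a smooth function $Q$.

Follow the orbit of $X$ that starts at $o\in S_0$. By (7), $u$ vanishes either everywhere or nowhere on this orbit. In the second case the orbit traces a timelike curve from $o\in S_1$ to a point of $S_1$, which is impossible. So $u=0$ on the orbit, and its image in $M$ stays at $o$.

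By (8), $u'$ is constant along the orbit. Since $X\alpha=u'$ and $\alpha$ goes from $0$ to $\pi/\sqrt2$, this constant is $\pi/\sqrt2$. The other two equations in (8) now give
$$\frac{d^2H}{ds^2}=-\pi^2H$$
along the orbit, so $H(1)=-H(0)=0$. But the curvature of $S_1$ at $o$ is $b(1-a^2)^{-3/2}\neq0$, a contradiction. $\square$

This does not settle the uniqueness of geodesics, or the existence of geodesics of lower regularity.
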